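\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\E}{\Lambda(V)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{U'_q(\mathfrak{g})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\overline{\alpha}}
\newcommand{\vp}{\overline{\varpi}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\w}{\mathsf{w}}
\numberwithin{equation}{section}

\begin{document}
\title[Extremal vectors in a wedge space]
{Extremal vectors in a wedge space and level zero fundamental representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwon's decomposition of $\E^{\otimes 2}$ into level zero fundamental representations of the quantum affine algebras of type $C_n^{(1)}$, $A_{2n}^{(2)}$, $A_{2n}^{(2)\dagger}$, and $A_{2n-1}^{(2)}$. The extremal vectors of $\E^{\otimes 2}$ are the solutions of a system of two-term linear equations. Solving it gives the multiplicities, the spectral parameters, and a closed formula for a generator of each summand, with no use of crystal graphs. The description of the crystals by binary matrices is then deduced from the decomposition.
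\end{abstract}

\maketitle

\section{Introduction}
Let $\U$ be a quantum affine algebra. Its level zero fundamental representations $W(\varpi_k)$ were defined by Kashiwara \cite{Kas02} as quotients of extremal weight modules. For classical types they can be constructed from $q$-wedge relations \cite{JMO}. For $\g=C_n^{(1)}$, $A_{2n}^{(2)}$, $A_{2n}^{(2)\dagger}$, and $A_{2n-1}^{(2)}$, Kwon \cite{Kw} found all of them inside one module $\E^{\otimes 2}$, built from Hayashi's $q$-deformed Clifford algebra \cite{Ha}. His main theorem \cite[Theorem 5.4 and Corollary 5.6]{Kw} identifies each irreducible summand with some $W(\varpi_k)_{\pm 1}$.

The proof in \cite{Kw}, which is the only one we know of, goes through the crystal of $\E^{\otimes 2}$. Its connected components and their classical decompositions are determined type by type with the help of a bicrystal structure. Extremality is then derived from \cite[Theorem 5.3]{Kas02}, and the spectral parameters from the action of an element of the affine Weyl group. Type $A_{2n-1}^{(2)}$ also needs a crystal automorphism of order two.

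The purpose of this article is to replace these steps by one linear computation. Each weight space of $\E^{\otimes 2}$ has a basis of words in two letters. The simple reflections do not change the word, except that $s_0$ may switch its first letter in type $A_{2n-1}^{(2)}$ (Lemma \ref{reflection}). Extremality therefore amounts to two-term equations on the coefficients of words, which we solve in Lemma \ref{solution}. The solutions generate the modules $W(\varpi_k)_{\pm1}$, the sign being the eigenvalue of the switch, and these exhaust $\E^{\otimes 2}$ because every nonzero submodule contains a solution (Theorem \ref{main}). We use no result of \cite{Kw}. We quote only the basic properties of $W(\varpi_k)$, which \cite{Kw} also uses, and the fact that the Serre relations are automatic on integrable modules. The computation also shows that in two of the four types the generators cannot be chosen as freely as \cite{Kw} suggests (Remark \ref{choice}). Section \ref{crystal}, which is not needed for the main theorem, recovers Kwon's description of the crystal of $W(\varpi_k)$.

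Several ingredients are borrowed. The module and the labels of its summands are Kwon's. Finding extremal vectors among the weights of maximal length is a standard device (cf.\ \cite{AK,Kas02}), and so is the use of a polarization (cf.\ \cite{BKK}). Up to a sign change of the parameter, the solutions of \eqref{eqA} below, including the products \eqref{xi}, are the ground states of the $q$-deformed Heisenberg ferromagnet \cite{GW}. For $A_{2n}^{(2)\dagger}$ our generators are the highest weight vectors in the tensor square of the spin representation of type $B_n$, a module studied in \cite{O}.

\section{Background}

\subsection{Notations}
We keep the conventions of \cite{Kas02,Kw}. Thus $I=\{0,\ldots,n\}$, $P$ is the weight lattice, $W$ is the Weyl group, and $\overline{\mu}\in P_{\rm cl}$ is the class of $\mu\in P$ modulo $\Q\delta$. The algebra $\U$ is defined over $K=\Q(q_s)$, with generators $e_i$, $f_i$, $q^h$. We have $q_i=q^{(\alpha_i,\alpha_i)/2}$, $t_i=q_i^{h_i}$, and
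\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad \Delta(f_i)=f_i\otimes 1+t_i\otimes f_i .
\]
Each $q_i$ is a positive power of $q_s$. For a $\U$-module $N$ and $\zeta=\pm1$, the module $N_\zeta$ is obtained by multiplying the actions of $e_0$ and $f_0$ by $\zeta$.

Let $\g$ be one of the following algebras, where $n\geq 2$, and $n\geq 3$ for $A_{2n-1}^{(2)}$. We identify the level zero classical weights with vectors $\lambda=\sum_j\lambda_j\epsilon_j\in\Q^n$, so that $\al_i=\epsilon_i-\epsilon_{i+1}$ for $0<i<n$. The two remaining roots, and the \emph{type} B, C, or D that we assign to their nodes, are
\[
\begin{array}{c|cccc}
 & C_n^{(1)} & A_{2n}^{(2)} & A_{2n}^{(2)\dagger} & A_{2n-1}^{(2)}\\ \hline
\al_0 & -2\epsilon_1\ ({\rm C}) & -\epsilon_1\ ({\rm B}) & -2\epsilon_1\ ({\rm C}) & -\epsilon_1-\epsilon_2\ ({\rm D})\\
\al_n & 2\epsilon_n\ ({\rm C}) & 2\epsilon_n\ ({\rm C}) & \epsilon_n\ ({\rm B}) & 2\epsilon_n\ ({\rm C})
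\end{array}
\]
In terms of the dot product, $\langle h_i,\lambda\rangle=2(\al_i\cdot\lambda)/(\al_i\cdot\al_i)$. We put $p=q_1$, so that $q_i=p$ if $0<i<n$ or if $i$ has type D.

The level zero fundamental weights satisfy $\vp_k=\epsilon_1+\cdots+\epsilon_k$, and we put $\varpi_0=0$. The orbit $\Omega_k=W\vp_k$ consists of the vectors in $\{0,\pm1\}^n$ with exactly $k$ nonzero entries. It is already an orbit of $\langle s_1,\ldots,s_n\rangle$.

\subsection{Level zero fundamental representation}
A vector $u$ of weight $\mu$ in an integrable module is \emph{extremal} if there are vectors $S_wu$ $(w\in W)$ with $S_1u=u$ such that
\[
e_iS_wu=0,\quad f_i^{(r)}S_wu=S_{s_iw}u\qquad\text{whenever } r=\langle h_i,w\mu\rangle\geq 0.
\]
The usual companion conditions for $r\leq 0$ follow from $\mathfrak{sl}_2$-theory. For $1\leq k\leq n$, let $V(\varpi_k)$ be the universal $U_q(\g)$-module generated by an extremal vector $u$ of weight $\varpi_k$. Choose $w\in W$ such that $w\varpi_k-\varpi_k$ is the least possible positive multiple of $\delta$. Then $V(\varpi_k)$ has a $\U$-linear automorphism $z_k$ with $z_ku=S_wu$, and by definition $W(\varpi_k)=V(\varpi_k)/(z_k-1)V(\varpi_k)$. We let $W(\varpi_0)$ be the trivial module.

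\begin{thm}[{\cite[Theorem 5.17]{Kas02}}]\label{Kas}\mbox{}
\begin{itemize}
\item[(1)] $W(\varpi_k)$ is a finite-dimensional irreducible $\U$-module.
\item[(2)] Its weights lie in the convex hull of $\Omega_k$, and $\vp_k$ has multiplicity one.
\end{itemize}
\end{thm}

For the labeling $A_{2n}^{(2)\dagger}$, see also \cite[Section 2]{BN}. We will recognize $W(\varpi_k)_{\pm1}$ as follows.

\begin{lem}\label{criterion}
Let $N$ be a finite-dimensional integrable $\U$-module, $0\leq k\leq n$, and $\zeta=\pm1$. Suppose that nonzero vectors $v_\lambda\in N$ of weight $\lambda$ $(\lambda\in\Omega_k)$ satisfy
\[
e_iv_\lambda=0,\quad f_i^{(r)}v_\lambda=\zeta^{r\delta_{i0}}v_{s_i\lambda}\qquad\text{whenever } r=\langle h_i,\lambda\rangle\geq 0.
\]
Then $\U v_{\vp_k}\cong W(\varpi_k)_\zeta$.
\end{lem}
\pf If $k=0$, then $v_0$ has weight zero and is killed by all $e_i$, hence by all $f_i$. Let $k>0$. After twisting $N$ we may assume $\zeta=1$. Then $v_{\vp_k}$ lifts to an extremal vector of weight $\varpi_k$ in the $U_q(\g)$-module $\bigoplus_{\mu\in P}N_{\overline{\mu}}$. Projecting back to $N$, we get a $\U$-linear map $V(\varpi_k)\to N$ with $S_wu\mapsto v_{w\vp_k}$ for all $w$. It kills $(z_k-1)u$, which generates $(z_k-1)V(\varpi_k)$ over $\U$. So $\U v_{\vp_k}$ is a nonzero quotient of the irreducible module $W(\varpi_k)$. \qed

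\section{The wedge space}

\subsection{$\U$-module structure on $\E^{\otimes 2}$}
Let $V$ be an $n$-dimensional space. We identify the monomial basis of $\E$ with the set of columns $(c_j)\in\{0,1\}^n$, and give such a column the weight $\sum_j(\frac12-c_j)\epsilon_j$. The operator $\psi_j$ changes $c_j$ from $0$ to $1$, and kills the column if $c_j=1$. Let $\psi_j^*$ be its transpose. If $i$ is not of type C, let $e_i$ act on $\E$ by
\[
e_i=\psi_{i+1}\psi_i^*\ \ (0<i<n),\qquad
e_0=\psi_1\ \ ({\rm B}),\qquad e_n=\psi_n^*\ \ ({\rm B}),\qquad e_0=\psi_1\psi_2\ \ ({\rm D}),
\]
and on $M=\E^{\otimes 2}$ through $\Delta$. A node of type C acts directly on $M$ by
\[
e_0=\psi_1\otimes\psi_1\qquad\text{or}\qquad e_n=\psi_n^*\otimes\psi_n^*.
\]
The $f_i$ are defined in the same way with $\psi$ and $\psi^*$ interchanged, and $q^h$ acts according to the weights.

\begin{rem}{\rm
This is the action of \cite[Section 3]{Kw}, where our index $j$ is written $\overline{j}$. There the $\psi_j$ anticommute, and the resulting signs have to be normalized: as printed, the formula for $f_i$ $(0<i<n)$ gives $[e_i,f_i]$ the wrong sign. We have taken all signs to be $+1$, as the formulas \cite[(3.3)--(3.5)]{Kw} require.}
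\end{rem}

Suppose that $i$ is not of type C. Every column has $h_i$-weight $0$ or $\pm1$. Those of $h_i$-weight $0$ are killed by $e_i$ and $f_i$. The others form pairs $u_+,u_-$ with $f_iu_+=u_-$, $e_iu_-=u_+$, and $e_iu_+=f_iu_-=0$. In the tensor product of two such pairs, which we call a \emph{block},
\begin{equation}\label{block}
\begin{gathered}
e_i(u_+\otimes u_-)=u_+\otimes u_+,\qquad e_i(u_-\otimes u_+)=q_i^{-1}u_+\otimes u_+,\\
f_i^{(2)}(u_+\otimes u_+)=u_-\otimes u_- .
\end{gathered}
\end{equation}
If $i$ has type C, the basis of $M$ itself consists of such pairs and of vectors of $h_i$-weight $0$ killed by $e_i$ and $f_i$.

Let $(\ ,\ )$ be the bilinear form on $M$ for which the monomial basis is orthonormal. Since $K$ can be ordered, $(v,v)\neq0$ for $v\neq 0$.

\begin{prop}\label{module}
$M$ is a $\U$-module, and the orthogonal complement of a submodule is a submodule.
\end{prop}
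\pf The relations involving $q^h$ and $[e_i,f_i]$ follow from the description above. Let $i\neq j$. If $\al_i$ and $\al_j$ have disjoint supports, then $e_i$ and $f_j$ act on different entries and commute. Otherwise their formulas have a common factor $\psi_s$ or $\psi_s^*$, whose square is zero. Then $e_if_j=f_je_i=0$, on $M$ if one of the nodes has type C, and on $\E$ if neither has. As $\Delta$ preserves the relation $[e_i,f_j]=0$, it holds on $M$ in all cases. The Serre relations follow from the other relations on any space that is integrable for each $i$ \cite[Proposition B.1]{KMPY}.

The transpose of $e_i$ is $q_i^{-1}t_i^{-1}f_i$. This is clear on a pair $u_\pm$, and it passes to the tensor square because $\Delta(q_i^{-1}t_i^{-1}f_i)=q_i^{-1}t_i^{-1}f_i\otimes t_i^{-1}+1\otimes q_i^{-1}t_i^{-1}f_i$. So the image of $\U$ in ${\rm End}(M)$ is closed under transposition, which gives the second claim. \qed

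\subsection{Binary matrices and words}
The basis of $M$ is the set ${\bf M}$ of $n\times 2$ binary matrices. In a matrix of weight $\lambda$, row $j$ is $[\,0\ 0\,]$ if $\lambda_j=1$, it is $[\,1\ 1\,]$ if $\lambda_j=-1$, and it is one of the \emph{letters}
\[
\la=[\,1\ 0\,],\qquad \lb=[\,0\ 1\,]
\]
if $\lambda_j=0$. Reading the letters from row $1$ to row $n$ gives the \emph{word} of the matrix. Let $T_m$ be the $K$-span of the words of length $m$. For $\lambda\in\Omega_k$ we obtain a linear isomorphism
\[
T_{n-k}\longrightarrow M_\lambda,\qquad x\longmapsto x_\lambda,
\]
and these are all the weight spaces of $M$. For $m\geq1$, let $\tau$ be the involution of $T_m$ that switches the first letter of each word.

\begin{lem}\label{reflection}
Let $\lambda\in\Omega_k$, $x\in T_{n-k}$, and $r=\langle h_i,\lambda\rangle>0$. Then $e_ix_\lambda=0$ and
\[
f_i^{(r)}x_\lambda=
\begin{cases}
(\tau x)_{s_i\lambda}, & \text{if $i$ has type {\rm D} and $r=1$},\\
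x_{s_i\lambda}, & \text{otherwise}.
\end{cases}
\]
\end{lem}
\pf We may assume that $x$ is a word. If $i$ has type C, the claim is immediate. Otherwise $r$ columns of $x_\lambda$ have $h_i$-weight $1$, and the remaining one, if any, has $h_i$-weight $0$. So $e_ix_\lambda=0$, and by \eqref{block} the operator $f_i^{(r)}$ replaces each column $u_+$ by $u_-$, with coefficient $1$.

If $0<i<n$, this exchanges rows $i$ and $i+1$. At most one of them is a letter, so the word is unchanged. In type B it turns $[\,0\ 0\,]$ into $[\,1\ 1\,]$ or conversely. In type D it exchanges rows $1$ and $2$ and replaces each of their entries $c$ by $1-c$. If $r=2$, neither row is a letter. If $r=1$, exactly one is, and it is the first letter of the word. \qed\vskip 2mm

If $e_iv=0$ and $v$ has $h_i$-weight $r$, then $e_i^{(r)}f_i^{(r)}v=v$. So Lemma \ref{reflection} for $i\neq0$ shows that the submodule
\begin{equation}\label{Mx}
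M(x)=\U x_\lambda\qquad (x\in T_{n-k})
\end{equation}
does not depend on $\lambda\in\Omega_k$. The first case of the lemma occurs for some $\lambda\in\Omega_k$ if and only if $\g=A_{2n-1}^{(2)}$ and $0<k<n$. We then call $k$ \emph{split}. For split $k$ we have $M(\tau x)=M(x)$.

\section{Extremal vectors in $\E^{\otimes 2}$}
Fix $0\leq k\leq n$ and put $m=n-k$. By Lemma \ref{reflection}, it remains to examine the nodes with $\langle h_i,\lambda\rangle=0$. Let
\[
X_k=\{\,x\in T_m\,|\,e_ix_\lambda=0\text{ for all $\lambda\in\Omega_k$ and $i\in I$ with }\langle h_i,\lambda\rangle=0\,\}.
\]
Multiplying words by concatenation, we put
\begin{equation}\label{xi}
\xi(t)=(\la+t\,\lb)(\la-pt\,\lb)\cdots(\la+(-p)^{m-1}t\,\lb)\in T_m,
\end{equation}
and define elements $x_{k,l}\in T_m$ as follows:
\[
\begin{array}{ll}
C_n^{(1)}: & x_{k,l}=\sum_{\w}(-p)^{{\rm inv}(\w)}\,\w\quad (0\leq l\leq m),\\[1.5mm]
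A_{2n}^{(2)}: & x_{k,m}=\xi(-q_0),\\[1.5mm]
A_{2n}^{(2)\dagger}: & x_{k,0}=(\lb-(-p)^{m-1}q_n\la)\cdots(\lb+pq_n\la)(\lb-q_n\la),\\[1.5mm]
A_{2n-1}^{(2)}: & x_{k,m}=\frac12(\xi(1)+\xi(-1)),\quad x_{k,m-1}=\frac12(\xi(1)-\xi(-1)).
\end{array}
\]
In the first line $\w$ runs over the words in which $\la$ occurs $l$ times, and ${\rm inv}(\w)$ is the number of pairs formed by an $\la$ and a later $\lb$. If $m=0$, there is only the empty word $x_{n,0}$. In every case
\begin{equation}\label{leading}
x_{k,l}=\lb^{m-l}\la^l+(\text{other words with coefficients in } q_s\mathbb{Z}[q_s]).
\end{equation}

\begin{lem}\label{solution}
The elements $x_{k,l}$ form a basis of $X_k$.
\end{lem}
\pf Write $x=\sum_\w c(\w)\w$, and let $\langle h_i,\lambda\rangle=0$. A node of type C imposes no condition on $x$. For the other nodes, \eqref{block} shows that $e_ix_\lambda=0$ if and only if, in each block, the coefficient of $u_-\otimes u_+$ is $-q_i$ times that of $u_+\otimes u_-$. These two matrices differ only in the rows on which $e_i$ acts, where they read
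\begin{equation}\label{middle}
\begin{array}{c|cccc}
 & 0<i<n & i=0\ ({\rm B}) & i=n\ ({\rm B}) & i=0\ ({\rm D})\\ \hline
u_-\otimes u_+ & \la\lb & \lb & \la & \lb\lb\\
u_+\otimes u_- & \lb\la & \la & \lb & \la\la
\end{array}
\end{equation}
The letters may occupy any $m$ rows. Hence $X_k$ is defined by the equations
\begin{equation}\label{eqA}
c(\w\,\la\lb\,\w')=-p\,c(\w\,\lb\la\,\w'),
\end{equation}
together with
\begin{equation}\label{eqB}
\begin{aligned}
c(\lb\,\w)&=-q_0\,c(\la\,\w) &&\text{for } A_{2n}^{(2)},\\
c(\w\,\la)&=-q_n\,c(\w\,\lb) &&\text{for } A_{2n}^{(2)\dagger},\\
c(\lb\lb\,\w)&=-p\,c(\la\la\,\w) &&\text{for } A_{2n-1}^{(2)},
\end{aligned}
\end{equation}
for all words $\w,\w'$ of the appropriate lengths.

By \eqref{eqA}, $c(\w)=(-p)^{{\rm inv}(\w)}c_l$, where $l$ is the number of letters $\la$ in $\w$ and $c_l=c(\lb^{m-l}\la^l)$. Each of the first two equations in \eqref{eqB} determines $c_{l+1}$ from $c_l$, and the third determines $c_{l+2}$ from $c_l$. So $\dim X_k$ is at most $m+1$, $1$, $1$, and $\min\{2,m+1\}$ in the four types, which is the number of elements $x_{k,l}$.

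These elements are independent by \eqref{leading}. They satisfy \eqref{eqA}, since moving a $\lb$ to the right past an $\la$ multiplies its coefficient by $-p$. Finally, \eqref{eqB} is read off from the first factor $\la-q_0\lb$, the last factor $\lb-q_n\la$, and the first two factors $(\la\pm\lb)(\la\mp p\,\lb)$ of $\xi(\pm1)$, respectively. \qed

\section{Realization of level zero fundamental representations}

\subsection{Decomposition of $\E^{\otimes 2}$}
Let $\mathbb{A}\subset K$ be the ring of functions regular at $q_s=0$, and let $L$ be the $\mathbb{A}$-span of ${\bf M}$. The matrix ${\bf v}_{k,l}$ of \cite{Kw} is $(\lb^{n-k-l}\la^l)_{\vp_k}$. Whenever $x_{k,l}$ is defined, put
\[
v_{k,l}=(x_{k,l})_{\vp_k},\qquad W_{k,l}=\U v_{k,l}.
\]
By Lemmas \ref{reflection} and \ref{solution}, $v_{k,l}$ is killed by $e_1,\ldots,e_n$. By \eqref{leading}, it is congruent to ${\bf v}_{k,l}$ modulo $q_sL$ and contains ${\bf v}_{k,l}$ with coefficient $1$. These are the conditions imposed on $v_{k,l}$ in \cite[Section 5.2]{Kw}. For split $k$, put
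\[
W_{k,n-k}^\pm=\U(v_{k,n-k}\pm v_{k,n-k-1})=M(\xi(\pm1)).
\]
Let $H$ be the set of pairs $(k,l)$ with $0\leq k\leq n$ and
\[
\begin{cases}
0\leq l\leq n-k, & \text{for } C_n^{(1)},\\
l=n-k, & \text{for } A_{2n}^{(2)},\\
l=0, & \text{for } A_{2n}^{(2)\dagger},\\
l=n-k\ \text{ or }\ (k,l)=(0,n-1), & \text{for } A_{2n-1}^{(2)}.
\end{cases}
\]

\begin{thm}\label{main}
We have $\E^{\otimes 2}=\bigoplus_{(k,l)\in H}W_{k,l}$, and the following hold for $(k,l)\in H$.
\begin{itemize}
\item[(1)] If $\g\neq A_{2n-1}^{(2)}$ or $k\in\{0,n\}$, then $W_{k,l}\cong W(\varpi_k)$.
\item[(2)] If $\g=A_{2n-1}^{(2)}$ and $0<k<n$, then $W_{k,n-k}=W_{k,n-k}^+\oplus W_{k,n-k}^-$ and $W_{k,n-k}^\pm\cong W(\varpi_k)_{\pm1}$.
\end{itemize}
\end{thm}
\pf Take as a basis of $X_k$ the elements $x_{k,l}$ if $k$ is not split, and $\xi(1),\xi(-1)$ if $k$ is split. Note that $\tau\xi(\pm1)=\pm\xi(\pm1)$. For each basis element $x$, the vectors $x_\lambda$ satisfy the hypothesis of Lemma \ref{criterion}, with $\zeta=1$ in the first case and $\zeta=\pm1$ in the second. Indeed, for $r=0$ this is the definition of $X_k$, and for $r>0$ it is Lemma \ref{reflection}. Thus $M(x)\cong W(\varpi_k)_\zeta$, which gives the isomorphisms in (1) and (2). For split $k$ we have $\tau x_{k,n-k}=x_{k,n-k-1}$, so that $W_{k,n-k}$ contains $v_{k,n-k-1}$ and equals $W_{k,n-k}^++W_{k,n-k}^-$. It remains to show that $M$ is the direct sum of the irreducible modules $M(x)$.

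List these modules in order of increasing $k$, and let $x\in X_k$ be a basis element. By Theorem \ref{Kas} (2), the $\vp_k$-weight space of the sum of the modules preceding $M(x)$ is spanned by the vectors $y_{\vp_k}$, where $y$ runs over the earlier basis elements of $X_k$. It does not contain $x_{\vp_k}$. As $M(x)$ is irreducible, it meets that sum in zero. Hence the sum of all the $M(x)$ is direct.

Its orthogonal complement $N$ is a submodule by Proposition \ref{module}. Suppose that $N\neq0$, and choose $0\neq y_\mu\in N$ with $\mu\in\Omega_k$ and $k$ maximal. By \eqref{Mx}, $y_\lambda\in N$ for all $\lambda\in\Omega_k$. If $\langle h_i,\lambda\rangle=0$, then $\lambda+\al_i$ has squared length greater than $k$, so $e_iy_\lambda=0$ by maximality. Therefore $y\in X_k$, and $y_\mu$ lies in the sum of the $M(x)$. This gives $(y_\mu,y_\mu)=0$, a contradiction. \qed

\begin{cor}
The $\U$-module $\E^{\otimes 2}$ is isomorphic to
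\[
\begin{cases}
\bigoplus_{k=0}^n W(\varpi_k)^{\oplus (n-k+1)}, & \text{for } C_n^{(1)},\\
\bigoplus_{k=0}^n W(\varpi_k), & \text{for } A_{2n}^{(2)},\ A_{2n}^{(2)\dagger},\\
W(\varpi_0)^{\oplus2}\oplus W(\varpi_n)\oplus\bigoplus_{k=1}^{n-1}\bigl(W(\varpi_k)\oplus W(\varpi_k)_{-1}\bigr), & \text{for } A_{2n-1}^{(2)}.
\end{cases}
\]
\end{cor}

\begin{rem}\label{choice}{\rm
In \cite{Kw} the highest weight vector $v_{k,l}\equiv{\bf v}_{k,l}$ is not specified further. Our proof covers every choice for which the theorem is true.

For $C_n^{(1)}$ and $A_{2n}^{(2)\dagger}$, all equations of $X_k$ already arise from $\lambda=\vp_k$ and $i\neq0$. So any choice yields a basis of $X_k$, and the proof applies unchanged.

In the other two types the choice matters. If $x\in T_{n-k}$ and $M(x)\cong W(\varpi_k)_{\pm1}$, then $M(x)$ has no weight of squared length greater than $k$, so $x\in X_k$. For split $k$, $x$ must also be an eigenvector of $\tau$, because $M(\tau x)=M(x)$ and $\vp_k$ has multiplicity one. Thus our generators of the irreducible summands are the only ones up to scalars, except that any basis of $X_0$ will do. For example, in type $A_{2n}^{(2)}$ the matrix ${\bf v}_{n-1,1}$ is itself killed by $e_1,\ldots,e_n$, but it does not generate $W(\varpi_{n-1})$, since $\la\notin X_{n-1}=K(\la-q_0\lb)$.}
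\end{rem}

\subsection{Description of the crystal of $W(\varpi_k)$}\label{crystal}
We now deduce \cite[Corollary 5.5 and Theorem 5.8]{Kw}. Here we also use that $W(\varpi_k)$ has a crystal base with a connected crystal $B(W(\varpi_k))$ (\cite[Theorem 5.17]{Kas02} and \cite[Lemma 1.9]{AK}).

By the tensor product rule, applied to each $i$ separately, $(L,{\bf M})$ is a crystal base of $M$. In a block, $u_+\otimes u_+\to u_-\otimes u_+\to u_-\otimes u_-$ is an $i$-string and $u_+\otimes u_-$ is isolated. By Lemma \ref{reflection} and \eqref{middle}, the $i$-strings with more than one element are therefore
\[
\begin{array}{ll}
\w_\lambda\to\w_{s_i\lambda},\ \text{ or }\ \w_\lambda\to(\tau\w)_{s_i\lambda}\text{ in type D}, & \text{if }\langle h_i,\lambda\rangle=1,\\[1mm]
\w_\lambda\to(\iota\w)_{\lambda-\al_i}\to\w_{s_i\lambda}, & \text{if }\langle h_i,\lambda\rangle=2.
\end{array}
\]
Here $\iota$ inserts a factor $\la\lb$, an initial $\lb$, a final $\la$, or an initial $\lb\lb$, according to the four cases of \eqref{middle}, at a place depending only on $i$ and $\lambda$.

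Cancelling factors $\la\lb$ as long as possible reduces a word to $\lb^\varepsilon\la^\varphi$. By the signature rule, $\sigma=(\varepsilon,\varphi)$ is the statistic of \cite{Kw}. For $(k,l)\in H$ with $k\geq1$, put $m=n-k$, and let $C_{k,l}$ be the set of matrices whose word satisfies
\[
\begin{cases}
(\varepsilon,\varphi)=(m-l,l), & \text{for } C_n^{(1)},\\
\varphi=m, & \text{for } A_{2n}^{(2)},\\
\varepsilon=m, & \text{for } A_{2n}^{(2)\dagger},\\
\varepsilon\text{ even and }\varphi=m,\ \text{ or }\ \varepsilon\text{ odd and }\varphi=m-1, & \text{for } A_{2n-1}^{(2)}.
\end{cases}
\]
For split $k$, Kwon's involution $\varsigma$ of $C_{k,l}$ switches the first uncancelled $\la$ if $\varepsilon$ is even, and the last uncancelled $\lb$ if $\varepsilon$ is odd.

\begin{thm}
The set $C_{k,l}$ is the connected component of ${\bf v}_{k,l}$ in ${\bf M}$, and
\[
B(W(\varpi_k))\cong
\begin{cases}
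\{\,{\bf m}+\varsigma({\bf m})\,|\,{\bf m}\in C_{k,l}\,\}, & \text{if $\g=A_{2n-1}^{(2)}$ and $k\neq n$},\\
C_{k,l}, & \text{otherwise}.
\end{cases}
\]
\end{thm}
\pf The condition defining $C_{k,l}$ is unaffected by $\iota$. In type $A_{2n-1}^{(2)}$ it is also unaffected by $\tau$: if $\sigma(\w)=(s,t)$, then $\sigma(\lb\w)=(s+1,t)$, while $\sigma(\la\w)$ is $(s-1,t)$ for $s>0$ and $(0,t+1)$ for $s=0$. So $C_{k,l}$ is a union of components. Matrices with the same word are connected by strings with $i\neq0$, so any insertion $\iota$ can be undone within a component. Doing so repeatedly leads from any element of $C_{k,l}$ to the word of ${\bf v}_{k,l}$ or, for split $k$, possibly to its image $\lb\la^{m-1}$ under $\tau$. Hence $C_{k,l}$ is connected.

For split $k$, the map $\varsigma$ commutes with inserting $\la\lb$ or an initial $\lb\lb$. It also commutes with $\tau$: on $\la\w$ and $\lb\w$ it equals $\tau$ if $s=0$, and it switches the same letter of $\w$ if $s>0$. So $\varsigma$ is a crystal automorphism, and it sends ${\bf v}_{k,m}$ to ${\bf v}_{k,m-1}$.

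Let $B\subset L/q_sL$ be the right-hand side in the theorem. Let $v=v_{k,m}+v_{k,m-1}$ if $k$ is split, and $v=v_{k,l}$ otherwise. We have shown that $B$ is the set of nonzero images of $v$ in $L/q_sL$ under monomials in the Kashiwara operators. By Theorem \ref{main}, $\U v\cong W(\varpi_k)$. Scale its crystal base $(L',B')$ so that $v$ represents the unique $\beta_0\in B'$ of weight $\vp_k$. Since $B'$ is connected, Nakayama's lemma shows that $L'$ is generated from $v$ by the Kashiwara operators. Thus $L'\subset L$, and the induced map $\pi:L'/q_sL'\to L/q_sL$ commutes with these operators.

Given $\beta\in B'$, choose a monomial $Y$ in them with $Y\beta=\beta_0$. Then $Y\pi(\beta)=\pi(\beta_0)\neq0$. So $\pi$ vanishes nowhere on $B'$, and $\pi(B')=B$. If $\pi(\beta')=\pi(\beta)$ with $\beta'\in B'$, then $Y\beta'$ is nonzero of weight $\vp_k$, so $Y\beta'=\beta_0$ and $\beta'=\beta$. Therefore $\pi:B'\to B$ is an isomorphism of crystals. \qed

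\begin{thebibliography}{KMPY}

\bibitem[AK]{AK} T. Akasaka, M. Kashiwara, {\em Finite-dimensional representations of quantum affine algebras}, Publ. RIMS {\bf 33} (1997), 839--867.

\bibitem[BN]{BN} J. Beck, H. Nakajima, {\em Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. {\bf 123} (2004), 335--402.

\bibitem[BKK]{BKK} G. Benkart, S.-J. Kang, M. Kashiwara, {\em Crystal bases for the quantum superalgebra $U_q(\mathfrak{gl}(m,n))$}, J. Amer. Math. Soc. {\bf 13} (2000), 295--331.

\bibitem[GW]{GW} C.-T. Gottstein, R. F. Werner, {\em Ground states of the infinite $q$-deformed Heisenberg ferromagnet}, arXiv:cond-mat/9501123.

\bibitem[Ha]{Ha} T. Hayashi, {\em $q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras}, Comm. Math. Phys. {\bf 127} (1990), 129--144.

\bibitem[JMO]{JMO} N. Jing, K. C. Misra, M. Okado, {\em $q$-wedge modules for quantized enveloping algebras of classical type}, J. Algebra {\bf 230} (2000), 518--539.

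\bibitem[Kas]{Kas02} M. Kashiwara, {\em On level-zero representations of quantized affine algebras}, Duke Math. J. {\bf 112} (2002), 117--175.

\bibitem[KMPY]{KMPY} M. Kashiwara, T. Miwa, J.-U. H. Petersen, C. M. Yung, {\em Perfect crystals and $q$-deformed Fock spaces}, Selecta Math. (N.S.) {\bf 2} (1996), 415--499.

\bibitem[Kw]{Kw} J.-H. Kwon, {\em $q$-deformed Clifford algebra and level zero fundamental representations of quantum affine algebras}, J. Algebra {\bf 399} (2014), 927--947. Numbering as in arXiv:1304.3976.

\bibitem[O]{O} M. Okado, {\em Quantum $R$ matrices related to the spin representations of $B_n$ and $D_n$}, Comm. Math. Phys. {\bf 134} (1990), 467--486.

\end{thebibliography}

\end{document}
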